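\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Db}{{\overline D}}
\newcommand{\Pb}{{\overline \Phi}}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\begin{center}
{\LARGE\bf Local bi-Hamiltonian structure of the}\\[0.4cm]
{\LARGE\bf $N=2$ supersymmetric GNLS hierarchies}\\[0.7cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

In the KdV-basis the second Hamiltonian structure of the $N=2$ supersymmetric $(n,m)$-GNLS hierarchy is local only in the two cases that give the $N=2$ and $N=4$ KdV hierarchies. For all $n\geq1$ and $m\geq0$ a new basis with the same number of fields is constructed, in which both Hamiltonian structures, all flows and the supersymmetry transformations are local and polynomial. The construction extends to matrix and higher-order hierarchies. The Jacobi identities, the compatibility and the bi-Hamiltonian form of every flow are proved. For $m=n-1$ and $m=n$ the basis can be made of unconstrained, chiral and antichiral superfields. The $(2,1)$ case and the bosonic limit are worked out.

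\bigskip

\noindent{\bf 1. Introduction.}
The $N=2$ supersymmetric $(n,m)$ Generalized Nonlinear Schr\"odinger (GNLS) hierarchies \cite{bks} describe $n$ bosonic and $m$ fermionic pairs of chiral and antichiral superfields. Bonora and Sorin \cite{bs} found their first two Hamiltonian structures, both in the original basis and in the so-called KdV-basis. In the latter the second structure is the $N=2$ superconformal algebra for $(n,m)=(1,0)$ and the $N=4$ one for $(1,1)$. For the other values with $n\geq1$ it is nonlocal, and its Jacobi identities were left unproved there. Later work enlarged the phase space: the second structure, including its matrix version \cite{bks1}, was obtained by Dirac reduction from local algebras with additional currents \cite{bk,bks2}. A compatible pair of brackets on functionals of the scalar Lax operator is due to Delduc and Gallot \cite{dg}. Factorization of $N=1$ Lax operators gives a local form of the second bracket alone \cite{st}.

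Our aim is to remove the nonlocality from both structures at once, without adding any field. The bosonic scalar prototype is the multi-field representation of the KP hierarchy \cite{bx}, which is related to the bosonic GNLS hierarchy by Wronskian substitutions \cite{agz,anp}. The idea that a nonlocal bracket on solutions of a linear problem becomes local on their invariants goes back to Wilson \cite{w}. We know of no such result for the supersymmetric hierarchies with general $n$ and $m$.

We first collect the definitions.\footnote{We use $D^2=\Db^2=0$, $\{D,\Db\}=-\prt$ and $\int dZ\,f=\int dz\,\Db Df|$, where $|$ means $\theta=\ov\theta=0$. In $[DU]$ the derivative acts on the coefficients of $U$ only. The subscripts $\pm$ denote the differential and the integral part of an operator, and $\res$ is the coefficient of $\prt^{-1}$. Component fields are smooth functions with values in a complex Grassmann algebra.}
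In the matrix $(k|n,m)$ hierarchy \cite{bks1}, $F$ is a chiral $k\times(n+m)$ matrix with $n$ bosonic and $m$ fermionic columns, and $\ov F$ is an antichiral matrix of the transposed shape. The case $k=1$ is that of \cite{bs}. On chiral wave functions the Lax operator is $\prt-\frac12F\Pi\ov F$, where $\Pi=-D\Db\prt^{-1}$. Let $n\geq k$, and write $F=(F_1,F_2)$ with $F_1$ square and bosonic.\footnote{A second substitution, built on a fermionic block of $F$, takes the GNLS equations to the KdV-basis equations with $n$ and $m$ interchanged and $t_2$ reversed \cite{bks1}. Through it our results also apply when $m\geq k$, in particular to the scalar case $n=0$.} The KdV-basis is
\begin{equation}
u_0=F_1^{-1}\big(F_1'-\tfrac12F\ov FF_1\big),\qquad
\Pb=\tfrac1{\sqrt2}\Db(F_1^{-1}F_2),\qquad
\Phi=\tfrac1{\sqrt2}D(\ov F_2F_1).
\label{kdv}
\end{equation}
For $k=1$ one has $u_0=-2J$ in the notation of \cite{bs}. The antichiral matrix $\Pb$ has $M=n+m-k$ columns. Of these, $m$ are bosonic ($d_j=0$) and $n-k$ are fermionic ($d_j=1$). Put $\sigma=\diag((-1)^{d_j})$. Conjugation by $F_1$ turns the Lax operator into the case $s=1$ of
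\begin{equation}
L=\Pi U,\qquad U=\prt^s+\sum_{i=0}^{s-1}u_i\prt^i-\Pb\sigma\prt^{-1}\Phi .
\label{lax}
\end{equation}
We allow any $s\geq1$, with unconstrained bosonic $k\times k$ superfields $u_i$; such higher-order reductions were considered in \cite{dg,bks1}. Every pseudo-differential operator on chiral functions has the form $-DW\Db$. With $L^{p/s}=-DW\Db$, the flows and Hamiltonians are
\begin{equation}
\begin{gathered}
\frac{\prt L}{\prt t_p}=[A_p,L],\qquad
\frac{\prt\Pb}{\prt t_p}=\ov A_p\Pb,\qquad
H_p=\frac sp\int dZ\,\tr\res W,\\
A_p=-DW_+\Db,\qquad \ov A_p=-\Db DW_+ .
\end{gathered}
\label{flows}
\end{equation}
These equations also fix the evolution of $\Phi$. For $s=1$ they are the GNLS flows written in the basis \p{kdv}. We prove the following.

\medskip
\noindent{\bf Theorem.} {\it Let $k,s\geq1$, $n\geq k$ and $m\geq0$, and assume $M\geq1$ if $k>1$. There are differentially independent fields $y$, rational in the components of $u_i,\Phi,\Pb$ and their derivatives and equal in number to these components, with the following properties.

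\noindent (i) The quantities $Dy$, $\Db y$, all flows $\prt y/\prt t_p$ and the densities of all $H_p$ are differential polynomials in $y$.

\noindent (ii) There are compatible $N=2$ supersymmetric Hamiltonian structures $J_1$ and $J_2$, given by differential operators whose coefficients are differential polynomials in $y$, such that
\begin{equation}
\frac{\prt y}{\prt t_p}=J_2\frac{\delta H_p}{\delta y}=J_1\frac{\delta H_{p+s}}{\delta y},\qquad p\geq1 .
\label{lenard}
\end{equation}

\noindent (iii) For $k=s=1$ they are the images of $J_1^{KdV}$ and $J_2^{KdV}$ of \cite{bs}.

\noindent (iv) For $k=1$ and $m=n-1$ or $m=n$, the $y$ can be chosen to be the components of unconstrained, chiral and antichiral superfields.}
\medskip

\noindent Like \p{kdv} itself, the substitution is defined on an open set of fields and loses finitely many integration constants.

\bigskip

\noindent{\bf 2. Supermatrix form of the second Hamiltonian structure.}
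Represent a chiral function $\Psi$ by the column $(\Psi,\Db\Psi)$ and an antichiral function $\ov\Psi$ by the column $(-D\ov\Psi,\ov\Psi)$. For any bosonic $k\times k$ pseudo-differential operators $U$ and $V$, the operators $\Db U$ and $-DV$ become the even $(k|k)$ supermatrices
\begin{equation}
\cL(U)=\begin{pmatrix}U\prt-[D\Db U]&-[DU]\\ [\Db U]&U\end{pmatrix},\qquad
\cX(V)=\begin{pmatrix}V&-[DV]\\ [\Db V]&V\prt-[\Db DV]\end{pmatrix}.
\label{mat}
\end{equation}
We label the blocks by $0,1$ and evaluate them at $\theta=\ov\theta=0$. Multiplication gives $\str\cL(U)\cX(V)=-\tr[D\Db(UV)]$. Put $\Tr=\int dz\,\res\str$ and $\Lambda=\cL(1)=\diag(\prt,1)$. For the operator \p{lax}, with $\cL=\cL(U)$, we then have
\begin{equation}
L=\Lambda^{-1}\cL,\qquad H_p=\frac sp\Tr L^{p/s},\qquad
A_p=\cX(W_+)\Lambda,\qquad \ov A_p=\Lambda\cX(W_+),
\end{equation}
\begin{equation}
\cL=P+Q\prt^{-1}R,\qquad Q=\begin{pmatrix}D\Pb\\-\Pb\end{pmatrix},\qquad R=(\Db\Phi,\ \sigma\Phi),
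\label{pqr}
\end{equation}
where $P=\cL(U_+)-\diag(\Pb\sigma\Phi,0)$. The supermatrices $Q$ and $R$ are even when the index $j$ is given the parity $d_j+1$.

Let $\widehat\cO_s$ be the affine space of operators
\begin{equation}
\begin{pmatrix}\prt^{s+1}+v_0\prt^s+\ldots&\gamma\prt^s+\ldots\\
\ov\gamma\prt^s+\ldots&\prt^s+v_1\prt^{s-1}+\ldots\end{pmatrix}.
\end{equation}
The operators $\cL(U)$ with $U$ monic of order $s$ form the subspace $\cO_s$ defined by $\gamma=\ov\gamma=v_0-v_1=0$. We need one order count, valid for $s\geq0$. Let $\cL\in\cO_s$, let $\ov B,B$ be operators of negative order with residues $\ov\rho,\rho$, and let
\begin{equation}
\ov g=\begin{pmatrix}\kappa&\alpha\\0&\kappa\end{pmatrix},\qquad
g=\begin{pmatrix}\kappa&0\\ \beta&\kappa\end{pmatrix}
\label{gauge}
\end{equation}
be matrices of functions. Reading off $\delta\gamma$, $\delta\ov\gamma$ and $\delta(v_0-v_1)$, one finds that $\delta\cL=(\ov g-\ov B)\cL-\cL(g-B)$ is tangent to $\cO_s$ if and only if
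\begin{equation}
\alpha=-\rho_{01},\qquad \beta=-\ov\rho_{10},\qquad
\kappa'=(\rho-\ov\rho)_{00}-(\rho-\ov\rho)_{11}.
\label{tang}
\end{equation}

We take one result from the literature. For a functional\footnote{Functionals are local, and their densities contain test functions of compact support. On compactly supported functions $\prt^{-1}$ means $\int_{-\infty}^z$. A translation invariant functional such as $H_p$ is treated by inserting a test function equal to $1$ on the interval under study.} $f$ with gradient $X$, $\delta f=\Tr X\delta\cL$, the Adler map
\begin{equation}
\delta_f\cL=(\cL X)_+\cL-\cL(X\cL)_+=-(\cL X)_-\cL+\cL(X\cL)_-
\label{adler}
\end{equation}
defines a Poisson bracket $\{f_1,f_2\}=\delta_{f_1}f_2$. This holds in any associative algebra with a trace that is split into two isotropic subalgebras \cite{sts}; see \cite{cls} for supermatrices. The second form of \p{adler} shows that the bracket restricts to $\widehat\cO_s$.

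The constraints $\gamma$, $\ov\gamma$ and $v_0-v_1$, smeared with a test matrix $\eps$, have up to sign the gradients $E_{10}\prt^{-s-1}\eps$, $E_{01}\prt^{-s-1}\eps$ and $\diag(\prt^{-s-1}\eps,\prt^{-s}\eps)$, where $E_{ab}$ are the block matrix units. By \p{adler} they generate exactly the gauge transformations $\delta\cL=\ov g\cL-\cL g$. Hence gauge invariant functionals form a Poisson subalgebra.

Finite transformations with parameters $\alpha,\beta$ remove $\gamma,\ov\gamma$. Conjugation by a matrix $c(z)$ with $c^{-1}c'=v_0-v_1$ then removes the last constraint. Thus every orbit meets $\cO_s$, uniquely up to a constant $c\in GL(k)$. Let $\cF_0$ be the space of functionals on $\cO_s$ with $GL(k)$-invariant densities. Each of them extends to a gauge invariant functional. The extension is local, because $c$ drops out and $c^{-1}c'$ is local. So $\cF_0$ inherits a Poisson bracket. The vector field of an extension preserves the constraints, and two choices of the gradient on $\cO_s$ change \p{adler} by a gauge transformation. For any choice, therefore,
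\begin{equation}
\delta_f\cL=\ov\cA\cL-\cL\cA,\qquad \ov\cA=(\cL X)_++\ov g,\qquad \cA=(X\cL)_++g ,
\label{red}
\end{equation}
with $\ov g,g$ fixed by \p{tang} for $\ov\rho=\res\cL X$ and $\rho=\res X\cL$.

We now extend \p{red} to functionals of $P,Q,R$, on the pattern of the bosonic constrained KP hierarchy \cite{os}. Write
\[
\delta f=\int dz\,\big(\str\res X\delta P+\str\xi\,\delta Q+\str\delta R\,\eta\big)
\]
with $X$ of negative order. Fix $\ov g,g$ by \p{tang} for $\ov\rho=\res PX+Q\xi$ and $\rho=\res XP+\eta R$. Put $\ov A=(PX)_++\ov g$ and $A=(XP)_++g$; as in \p{red}, they do not depend on the choice of $X$. Define\footnote{A dot denotes the action of an operator on a function: $(a\prt^i)\cdot Q=aQ^{(i)}$ and $R\cdot(a\prt^i)=(-\prt)^i(Ra)$.}
\begin{equation}
\begin{aligned}
\delta_fP&=\big((\ov A-Q\prt^{-1}\xi)\cL-\cL(A-\eta\prt^{-1}R)\big)_+,\\
\delta_fQ&=\ov A\cdot Q+P\cdot\eta+Q\nu,\\
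\delta_fR&=-R\cdot A-\xi\cdot P-\nu R,\qquad\qquad \nu=\prt^{-1}(R\eta-\xi Q).
\end{aligned}
\label{J}
\end{equation}
By \p{tang}, $\delta_fP$ preserves the form of $P$. The only nonlocal quantities in \p{J} are $\kappa$ and $\nu$.

Suppose $f$ depends on $\cL$ only, with gradient $X+Y$, where $Y$ is differential. Then $\eta=Y\cdot Q$ and $\xi=R\cdot Y$, so that $(\cL Y)_-=Q\prt^{-1}\xi$ and $(Y\cL)_-=\eta\prt^{-1}R$. The operators in \p{red} are then $\ov\cA=\ov A+\cL Y-Q\prt^{-1}\xi$ and $\cA=A+Y\cL-\eta\prt^{-1}R$, and \p{J} becomes
\begin{equation}
\delta_f\cL=\ov\cA\cL-\cL\cA,\qquad \delta_fQ=\ov\cA\cdot Q,\qquad \delta_fR=-R\cdot\cA .
\label{onL}
\end{equation}
In particular \p{J} reproduces the Poisson bracket of $\cF_0$.

For $f=H_p$ the gradient in \p{red} is $X=L^{p/s-1}\Lambda^{-1}$, so $X\cL=\cX(W)\Lambda$ and $\cL X=\Lambda\cX(W)$. With $\tau=\res W$, eq.~\p{mat} gives
\[
(\cL X)_+=\ov A_p+\begin{pmatrix}\tau&-D\tau\\0&\tau\end{pmatrix},\qquad
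(X\cL)_+=A_p+\begin{pmatrix}\tau&0\\ \Db\tau&\tau\end{pmatrix},
\]
while \p{tang} gives $\alpha=D\tau$, $\beta=-\Db\tau$ and $\kappa'=-\tau'$. Thus {\it $\delta_{H_p}$ is the flow \p{flows}, up to a constant $GL(k)$ rotation.}

The supersymmetries are Hamiltonian in the same sense. For a constant odd $\eps$, the gradient $E_{10}\prt^{-s}\eps$ gives $(\ov\cA,\cA)=(\eps E_{10},\eps E_{10}\prt)$, and $E_{01}\prt^{-s}\eps$ gives $(\eps E_{01}\prt,\eps E_{01})$. By \p{onL} these act on the components as $-\eps D$ and $\eps\Db$.

To compare with \cite{bs}, take $k=s=1$, $u=u_0$ and $\delta f=\int dZ\,(x\,\delta u+\delta\Pb_j\ov\pi_j+\delta\Phi_j\pi_j)$. The first term has the gradient $\cX(\prt^{-1}x)$. For it, $\ov\cA$ and $\cA$ are the matrices of $-\Db(xD+2[Dx])$ and $-D(x\Db-[\Db x])$. The other two terms have $X=0$ and
\[
\eta_j=-(D\pi_j,\ \Db D\pi_j)^T,\qquad \xi_j=-((-1)^{d_j}\Db\ov\pi_j,\ D\Db\ov\pi_j).
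\]
For them $\kappa=\str\nu=-(-1)^{d_j}\nu_{jj}$, where
\[
\nu_{ij}=-(-1)^{d_i}\Db D\prt^{-1}(\Phi_i\pi_j)-D\Db\prt^{-1}(\ov\pi_i\Pb_j).
\]
With $\hat\nu=\nu+\str\nu$, the entries of \p{J} are the components of
\begin{equation}
\begin{aligned}
\delta u={}&-[D,\Db]x'+(ux)'+[\Db u]Dx+[Du]\Db x\\
&-\Phi_j\Db D\pi_j-\Db D(\Phi_j\pi_j)-\Pb_jD\Db\ov\pi_j-D\Db(\Pb_j\ov\pi_j),\\
\delta\Pb_i={}&-\Db(xD+2[Dx])\Pb_i+\Db(\prt+u)D\pi_i+\Pb_j\hat\nu_{ji},\\
\delta\Phi_i={}&-D(x\Db+2[\Db x])\Phi_i-(-1)^{d_i}D(\prt-u)\Db\ov\pi_i-(-1)^{d_i+d_j}\hat\nu_{ij}\Phi_j .
\end{aligned}
\label{BS}
\end{equation}
For $u=-2J$ this is $J_2^{KdV}$ of \cite{bs}, entry by entry.\footnote{In the first term of the entry $J_{33}$ of \cite{bs}, $\Pb_j$ should read $\Phi_j$.} Its derivative under $u\to u+\lambda$ is $J_1^{KdV}$.

\bigskip

\noindent{\bf 3. Locality and consistency of the Hamiltonian structures.}
The supergroup $GL(k)\times GL(n-k|m)$ acts by constant matrices,
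\begin{equation}
P\to cPc^{-1},\qquad Q\to cQe,\qquad R\to e^{-1}Rc^{-1},
\label{group}
\end{equation}
and commutes with $D$, $\Db$ and the flows. The pair $\zeta=(\kappa,\nu)$ takes values in its Lie superalgebra $\fg$, and it enters \p{J} as an infinitesimal transformation \p{group} with $z$-dependent parameters. This suggests passing to invariants. We equip $\fg$ with the nondegenerate form
\begin{equation}
\langle\zeta_1,\zeta_2\rangle=\tr\kappa_1\kappa_2+\str\nu_1\nu_2 .
\label{form}
\end{equation}

Let $K$ be a subgroup with Lie superalgebra $\fk$. We work on a $K$-invariant domain where finitely many bosonic expressions, the {\it pivots}, are invertible. A {\it local expression} is a differential polynomial in the fields and the inverse pivots. A finite set $y$ of $K$-invariant local expressions will be called a {\it $K$-basis} if it has three properties.

\smallskip
\noindent (a) For arbitrary functions $y(z)$ and any point $z_0$, a configuration with these $y$ is obtained by integrating ordinary differential equations from fixed initial data at $z_0$. At $z_0$ its fields, their derivatives and the inverse pivots are universal differential polynomials in $y$.

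\noindent (b) Any two configurations with the same $y$ are related by an element of $K$.

\noindent (c) The shift $u_0\to u_0+\lambda$ translates $y$ by $\lambda$ times a constant vector.
\smallskip

\noindent By (a) the $y$ are differentially independent. By (a) and (b), {\it every $K$-invariant local expression is a differential polynomial in $y$}: it suffices to evaluate it at $z_0$ on the normalized configuration. This gives part (i) of the theorem for any $K$-basis. Parts (ii) and (iii) rest on the following criterion.

\medskip
\noindent{\bf Proposition.} {\it If $\fk^\perp\subset\fk$, then in any $K$-basis eqs.~\p{J} define a Hamiltonian structure $J_2$ which is a polynomial differential operator. Under $u_0\to u_0+\lambda$ it becomes $J_2+\lambda J_1$, and the pair $J_1,J_2$ satisfies (ii).}
\medskip

{\it Locality.} Take $f=\int dz\,\eps\cdot y$. Then $X,\xi,\eta$ and $\zeta'$ are local and linear in $\eps$. By the definitions of $\kappa'$ and $\nu'$, the variation of $f$ under a constant $\zeta_0\in\fg$ is $-\int dz\,\langle\zeta_0,\zeta'\rangle$. For $\zeta_0\in\fk$ this vanishes for every $\eps$. Integration by parts then shows that $\langle\zeta_0,\zeta'\rangle$ is the derivative of a local expression linear in $\eps$. Thus $\zeta$ is local modulo $\fk^\perp$, and hence modulo $\fk$.

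Undifferentiated, $\zeta$ enters $\delta_fy$ only through the action of $\zeta(z)$, frozen as a constant, on $y$. Since $\fk$ annihilates $y$, the expression $\delta_fy$ is local. It is $K$-invariant because \p{J} is covariant. So $\delta_fy=J_2\eps$ for a polynomial differential operator $J_2$. As \p{J} depends only on the differential of $f$, we have $\delta_fy=J_2\,\delta f/\delta y$ for every functional of $y$.

{\it Separation.} The elements of $\cF_0$ are functionals of $y$. We show that they detect all compactly supported variations. Call a point $z$ generic if, after nilpotent parts are dropped, the following holds there: the coefficients of $U$ and their derivatives generate all $k\times k$ matrices, the rows of $Q,Q',\ldots$ have rank $M$, and the columns of $R,R',\ldots$ have rank $M$. This is a nonempty open condition on the jets of $y$. Let $I$ be a small interval around a generic point. We claim that {\it a variation $\delta y$ with compact support in $I$ which annihilates every $f\in\cF_0$ supported in $I$ is zero.}

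Lift $\delta y$ by (a), with $z_0\in I$ to the left of its support. The lift vanishes near $z_0$. By assumption $\delta\tr a=0$ on $I$ for every noncommutative polynomial $a$ in the $k\times k$ coefficients of $\cL$ and their derivatives. If $a(z)=0$, then at that point $\tr(\delta a\,b)=\delta\tr(ab)=0$ for all $b$, so $\delta a(z)=0$. Hence $\delta$ induces a derivation of the matrix algebra at each $z$, and $\delta a=[c(z),a]$ with a unique traceless $c(z)$. Since $\delta$ commutes with $\prt$, we get $c'=0$. Therefore $c=0$ and $\delta\cL=0$.

It follows that $\delta P=0$ and $\delta(Q^{(i)}R^{(j)})=0$ for all $i,j$. Choose an invertible matrix $\Omega$ of $M$ columns of the $R^{(j)}$. Then $\delta Q^{(i)}=Q^{(i)}\Xi$ for all $i$, with $\Xi=-\delta\Omega\,\Omega^{-1}$. Differentiation gives $Q^{(i)}\Xi'=0$. So $\Xi$ is constant, and it vanishes near $z_0$. Thus $\delta Q=0$, and then $Q^{(i)}\delta R=0$ gives $\delta R=0$. The claim is proved.

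{\it Antisymmetry and Jacobi identities.} Both hold on $\cF_0$ by Section 2. Consider functionals supported in $I$. For $f\in\cF_0$ the variation $(J_2+J_2^T)\,\delta f/\delta y$ has compact support in $I$ and annihilates $\cF_0$, so it vanishes. Thus $\{f_1,f_2\}+\{f_2,f_1\}=0$ when only one of the arguments lies in $\cF_0$. A second use of the claim removes this restriction as well.

For an antisymmetric $J_2$ the Jacobi sum of $f_1,f_2,f_3$ is cyclically symmetric. It equals the variation of $f_3$ along a vector field which is bidifferential in the gradients of $f_1$ and $f_2$, and which therefore has compact support in $I$. The claim lets us free the three arguments from $\cF_0$ one after another. Both identities are polynomial in the jets of $y$ and hold on an open set, so they hold identically.

{\it Compatibility.} The shift of $u_0$ is $P\to P+\lambda\Lambda$. By (c) it leaves $X,\xi,\eta$ unchanged for $f=\int dz\,\eps\cdot y$. In \p{J} only $\delta_fP$ can contain $\lambda^2$, and the coefficient is the expression \p{red} evaluated at $\cL=\Lambda$. This is a differential operator, and by \p{tang} it is tangent to $\cO_0$. But a tangent vector to $\cO_0$ is $\cL(\delta U)$ with $\delta U$ of negative order, and \p{mat} shows that it can be differential only if it is zero. Hence the shifted structure is $J_2+\lambda J_1$. It is Hamiltonian for every $\lambda$, so $J_1$ is Hamiltonian and compatible with $J_2$. The supersymmetries are Hamiltonian for $J_2$ and commute with the shift, so they preserve both structures.

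{\it The flows.} The constant $GL(k)$ rotation left open in Section 2 does not affect $y$. Indeed, it is part of the integration constant of $\zeta$. Modulo $\fk$ we have fixed $\zeta$ to be a local expression, and this has no constant term for $H_p$, because it has scaling dimension $p>0$. (The subgroups and bases used below are homogeneous. The same remark applies to the supersymmetries.) So $J_2\,\delta H_p/\delta y=\prt y/\prt t_p$. Write this relation for $p+s$ and differentiate it along the shift $L\to L+\lambda$. The derivative of $H_{p+s}$ is $\frac psH_p$, and that of the flow $t_{p+s}$ is $\frac{p+s}s$ times the flow $t_p$. We obtain
\[
J_1\frac{\delta H_{p+s}}{\delta y}+\frac ps\,\frac{\prt y}{\prt t_p}=\frac{p+s}s\,\frac{\prt y}{\prt t_p},
\]
which is \p{lenard}. This proves the proposition, and \p{BS} gives (iii).

For the scalar KdV-basis itself, $\fk$ is the line spanned by the element $(1,-1)$, which acts trivially and has square $n-m$ in the form \p{form}. The condition $\fk^\perp\subset\fk$ then holds exactly for $(n,m)=(1,0)$ and $(1,1)$. These are the two local cases of \cite{bs}.

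\bigskip

\noindent{\bf 4. Hamiltonian structure of the $(k|n,m)$ hierarchy in the flag basis.}
Order the columns of $Q$ in any way. Let $K$ consist of all pairs $(c,e)$ with $e$ upper triangular. Then $\fk^\perp$ consists of the pairs $(0,\nu)$ with $\nu$ strictly upper triangular, so $\fk^\perp\subset\fk$. It remains to find a $K$-basis. For $k=1$ and $M=0$ the components of the $u_i$ form one, so let $M\geq1$.

Each column of $Q$ has one bosonic and one fermionic block. Let $q$ be the bosonic block of the first column, and put
\begin{equation}
T=(q,q',\ldots,q^{(k-1)}),\qquad C=T^{-1}T',\qquad Q^{[1]}=T^{-1}Q,
\end{equation}
where $T^{-1}$ acts on both blocks. The matrix $C$ is a companion matrix, with only its last column free. Let $\iota_j$ be the unit column that marks the first row of the bosonic block of column $j$. For $j=1,\ldots,M$ define successively
\begin{equation}
\begin{gathered}
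G_j=\iota_j^TQ^{[j]},\qquad \phi_j=(G_j)_j,\qquad b_j=\phi_j'/\phi_j,\qquad
a_j=(\text{column $j$ of }Q^{[j]})/\phi_j,\\
Q^{[j+1]}=Q^{[j]}-a_jG_j+\iota_j(G_j'-b_jG_j).
\end{gathered}
\label{rec}
\end{equation}
The pivots are $\det T$ and the $\phi_j$. The first $j$ columns of $Q^{[j+1]}$ vanish. Hence $Q^{[M+1]}=0$, and the rows $G_j$ form an upper triangular matrix $G$. The {\it flag basis} consists of the entries of
\begin{equation}
C,\qquad a_j,\qquad b_j,\qquad S=GRT,\qquad T^{-1}(\text{components of }u_i)\,T
\label{flag}
\end{equation}
that are not fixed by construction. The fixed ones are the first $k-1$ columns of $C$, the entries $\iota_j^Ta_j=1$, the bosonic block $(1,0,\ldots,0)^T$ of $a_1$, and $b_1=0$. So $C,a_j,b_j$ supply $kM$ bosons and $kM$ fermions, as many as $Q$ contains.

Under \p{group} we have $T\to cTe_{11}$, $Q^{[j]}\to Q^{[j]}e/e_{11}$ and $G\to Ge/e_{11}$. Thus \p{flag} is $K$-invariant, and property (c) is evident. To check (a) and (b), split \p{rec} into the row $\iota_j$ and the remaining rows:
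\begin{equation}
Q^{[j]}=a_jG_j+(1-\iota_j\iota_j^T)Q^{[j+1]},\qquad G_j'=b_jG_j+\iota_j^TQ^{[j+1]} .
\label{back}
\end{equation}
Descending from $Q^{[M+1]}=0$, we get $Q^{[1]}={\cal Q}G$ and $G'={\cal B}G$. Here ${\cal Q}$ and ${\cal B}$ are affine in $a,b$, and ${\cal B}$ is upper triangular with diagonal entries $b_j$.

Given arbitrary functions \p{flag}, solve $T'=TC$ and $G'={\cal B}G$ with $T(z_0)=1$ and $G(z_0)=1$. Set $Q=T{\cal Q}G$ and $R=G^{-1}ST^{-1}$, and undo the conjugation of the $u_i$. Since $G_{11}=1$, the vector $q$ is the first column of $T$, and the companion form of $C$ makes the other columns its derivatives. Then \p{back} implies \p{rec}, so this configuration has the prescribed invariants. Its jets at $z_0$ are polynomial in them, and its pivots there equal $1$. This is (a). Any other configuration with the same invariants gives solutions $cT$ and $Ge$ of the same linear equations, with $e$ upper triangular. This is (b). Parts (i)--(iii) of the theorem are proved.

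For $k=1$ and $m\neq n-1,n$, supersymmetry acts on the flag basis in an essentially nonlinear way. To see this, note that the rows $\Pb^{(i)}$ with $i<m$ and $D\Pb^{(i)}$ with $i<n-1$ form a matrix ${\cal W}TG$ with ${\cal W}$ polynomial in $y$. Modulo fermions, and up to signs and the order of rows, ${\cal W}$ is unitriangular, so its inverse is polynomial too. Hence $\Pb^{(m)}$ and $D\Pb^{(n-1)}$ expand over these rows with polynomial coefficients.

If $m<n-1$, let $\psi$ be the coefficient of $D\Pb^{(m)}$ in the expansion of $\Pb^{(m)}$. Applying $D$ to the expansion gives $D\psi=1$. If $m>n$, let $\psi$ be the coefficient of $\Pb^{(n)}$ in the expansion of $D\Pb^{(n-1)}$. Applying $\Db$ gives $\Db\psi=-1$. No differential polynomial in unconstrained or (anti)chiral superfields satisfies such an equation. In these cases, then, no invertible polynomial change of the flag basis makes supersymmetry linear.

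\bigskip

\noindent{\bf 5. Hamiltonian structure of the $(n,n-1)$ and $(n,n)$ hierarchies in a superfield basis.}
Let $k=1$ and $r=n-1$, so that $M=2r$ for $m=n-1$ and $M=2r+1$ for $m=n$. Order the $\Pb_j$ so that they are bosonic for odd $j$ and fermionic for even $j$. Put $D_j=D$ for odd $j$ and $D_j=\Db$ for even $j$. Starting from the row $\Theta^{[1]}=\Pb$, define new pivots $\varphi_j$ and superfields by
\begin{equation}
\begin{gathered}
\varphi_j=\Theta^{[j]}_j,\qquad \Theta^{[j+1]}=D_j(\varphi_j^{-1}\Theta^{[j]}),\qquad
h_j=D_j\ln\varphi_j\qquad(1\leq j\leq2r),\\
w_i=\Pb^{(i)}\sigma\Phi\qquad(0\leq i<r).
\end{gathered}
\label{sf}
\end{equation}
The row $\Theta^{[j]}$ is annihilated by $D_{j+1}$, its first $j-1$ entries vanish, and $\varphi_j$ is bosonic. The fermionic $h_j$ are alternately chiral and antichiral. For $m=n$ we add the antichiral and chiral superfields
\begin{equation}
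\ov\chi=\varphi_1\varphi_3\cdots\varphi_{2r-1}\Theta^{[M]}_M,\qquad
\chi=\varphi_2\varphi_4\cdots\varphi_{2r}\Phi_M .
\label{chi}
\end{equation}

For $m=n-1$ we keep the group $K$ of Section 4. For $m=n$ we impose on it the condition $c\,e_{11}e_{22}^{-1}e_{33}\cdots e_{MM}=1$, that is, $\kappa=\str\nu$. This adds the element $(1,-1)$ to $\fk^\perp$. That element is null when $n=m$, so it lies in $\fk$, and again $\fk^\perp\subset\fk$. Under \p{group}, $\varphi_1$ is multiplied by $ce_{11}$, and $\Theta_j^{[j]}$ with $j>1$ by $e_{jj}/e_{j-1,j-1}$. So \p{sf} and \p{chi} are $K$-invariant. We claim that, together with the $u_i$, they form a $K$-basis, with the $w_i$ unconstrained.

If $D_j\Upsilon=0$, the equations $D_j\Psi=\Upsilon$ and $D_{j+1}\Psi=0$ are solved by one quadrature, $\Psi'=-D_{j+1}\Upsilon$, uniquely up to an additive constant. Given the $h_j$, this determines all $\ln\varphi_j$. The row $\Theta^{[2r+1]}$ is zero or is fixed by $\ov\chi$. The same quadrature then determines $\Theta^{[2r]},\ldots,\Theta^{[1]}=\Pb$ in turn. We normalize by $\Theta^{[j]}_i|=\delta_{ij}$ at $z_0$ for $j\leq2r$. Other values of the integration constants amount to an element of $K$.

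To recover $\Phi$, let $\Omega$ be the matrix with the $2r$ rows $\Pb,D\Pb,\Pb',D\Pb',\ldots$. Its $j$-th row is $\pm D_{j-1}\cdots D_1\Pb$. By \p{sf} this equals $\pm\varphi_1\cdots\varphi_{j-1}\Theta^{[j]}$ plus a combination of the earlier $\Theta$'s. Hence the first $2r$ columns of $\Omega$ form a product of two triangular matrices whose diagonal entries are, up to sign, products of pivots. The system
\begin{equation}
\Pb^{(i)}\sigma\Phi=w_i,\qquad [D\Pb^{(i)}]\sigma\Phi=Dw_i\qquad(0\leq i<r),
\end{equation}
together with \p{chi} when $m=n$, therefore has a unique solution $\Phi$. Applying $D$ to the system gives $\Omega\,D\Phi=0$. When $m=n$ we also have $D\Phi_M=0$ from \p{chi}. So $\Phi$ is chiral for arbitrary $w_i$. All the steps divide only by pivots, which gives (a) and (b); property (c) is clear. Part (iv) is proved. For $n=1$ this basis is the KdV-basis.

As an example take $s=1$ and $(n,m)=(2,1)$. The basis consists of unconstrained superfields $u=-2J$ and $w=\Phi_j\Pb_j$, a chiral $h=h_1$ and an antichiral $\ov h=h_2$. Put $b=-\Db h$ and $\ov b=-D\ov h$. From \p{sf},
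\begin{equation}
\Pb'=b\Pb-\ov h(D-h)\Pb,\qquad ((D-h)\Pb)'=(b+\ov b)(D-h)\Pb .
\label{aux}
\end{equation}
Hence $v\equiv\Phi_j\Pb_j'=bw-\ov h(Dw-hw)$ and $\ov v\equiv\Phi_j'\Pb_j=w'-v$. For $\delta f=\int dZ\,(x\,\delta u+\omega\,\delta w+\delta h\,\mu+\delta\ov h\,\ov\mu)$, eqs.~\p{BS} and \p{aux} give the second structure
\begin{equation}
\begin{aligned}
\delta u={}&-[D,\Db]x'+(ux)'+[\Db u]Dx+[Du]\Db x+\ldots,\\
\delta h={}&D\Db\big((\prt+u+b)(D\omega+h\omega)-xh-2Dx-\ov\mu\big),\\
\delta\ov h={}&\Db D\Big((\Db+\ov h)\big((\prt+u+b+\ov b)\omega-(D\omega+h\omega)\ov h-x\big)+\mu\Big),\\
\delta w={}&xw'+2x'w-[\Db x]Dw-[Dx]\Db w-w[D,\Db]\omega'\\
&+[\Db\omega']Dw-[D\omega']\Db w+v\Db D\omega-\ov vD\Db\omega+[\Db\omega]Dv-[D\omega]\Db\ov v\\
&-((v-\ov v)\omega)'+[\Db u]D(\omega w)+[Du]\Db(\omega w)\\
&+u\big([\Db\omega]Dw+[D\omega]\Db w-(\omega w)'\big)+\ldots .
\end{aligned}
\label{ex}
\end{equation}
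The dots stand for the terms with $\omega,\mu,\ov\mu$ in $\delta u$ and with $\mu,\ov\mu$ in $\delta w$, which antisymmetry determines from the terms displayed. The first structure is the coefficient of $\lambda$ after $u\to u+\lambda$. For $H_2=\int dZ\,(\frac12u^2-w)$ one obtains
\begin{equation}
\begin{aligned}
u_{t_2}&=(-[D,\Db]u+u^2-2w)',\\
w_{t_2}&=(v-\ov v+2uw)'-2[\Db u]Dw-2[Du]\Db w,\\
h_{t_2}&=h''+2bh'-2D\Db(Du+uh),\\
\ov h_{t_2}&=-\Db D(\Db+\ov h)(2u+2b+\ov b).
\end{aligned}
\end{equation}
The same equations result from substituting \p{sf} directly into the second flow of \cite{bs}.

\bigskip

\noindent{\bf 6. Bosonic limit of the flag basis.}
Let $k=s=1$ and set all fermionic components to zero. Then $a_j=\iota_j$, the matrix $\cL$ is diagonal, and its integral part is ${\cal Q}(\prt-C-{\cal B})^{-1}S$. By \p{back}, the only off-diagonal entries of ${\cal B}$ are units joining each index to the next one of the same parity. Let $j_1<j_2<\ldots$ be the indices whose columns are bosonic in block $a$, and put $\hat b_j=C+b_j$. We find
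\begin{equation}
\cL_{aa}=P_{aa}+\sum_l(\prt-\hat b_{j_1})^{-1}\cdots(\prt-\hat b_{j_l})^{-1}S_{j_la},\qquad a=0,1,
\end{equation}
with $n-1$ terms for $a=0$ and $m$ terms for $a=1$. Up to transposition, each sum is the integral part of a multi-field Lax operator of Bonora and Xiong \cite{bx}. The flag basis is thus an $N=2$ extension of a pair of their representations.

\bigskip

\noindent{\bf 7. Conclusion.}
The nonlocal terms of the second Hamiltonian structure of the $N=2$ GNLS hierarchies act through the global symmetry \p{group}. They disappear on the invariants of any subalgebra that contains its own orthogonal complement. The flag basis \p{flag} exploits this to give a local polynomial bi-Hamiltonian form of the scalar hierarchies for all $n\geq1$ and $m\geq0$, and of the matrix and higher-order hierarchies specified in the theorem. For $m=n-1$ and $m=n$, the superfields \p{sf} and \p{chi} give two infinite series of local $N=2$ Poisson algebras, which for $s=1$ begin with the $N=2$ and $N=4$ superconformal algebras. We have not treated the matrix hierarchies with $n+m=k$ or with $n,m<k$. We also do not know whether some other local bi-Hamiltonian basis realizes supersymmetry linearly when $|n-m|\geq2$.

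\end{document}
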